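\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous warped product Einstein metrics]{An elementary approach to homogeneous warped product Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lafuente's theorem that homogeneous $(\lambda,n+m)$-Einstein manifolds are one-dimensional extensions of algebraic solitons. The stratification from geometric invariant theory is replaced by a least squares problem for filtrations of a nilpotent Lie algebra, and the structure theory of homogeneous Ricci solitons by two trace computations.
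\end{abstract}

\maketitle

\section{Introduction}

Let $m>0$ and $\lambda\in\R$. A complete connected Riemannian manifold $(M^n,g)$ with a smooth function $w>0$ is called \emph{$(\lambda,n+m)$-Einstein} if
\begin{equation}\label{qe}
\Hess w=\frac{w}{m}\,(\Ric-\lambda g).
\end{equation}
For integers $m>1$ these are the bases of Einstein warped products with $m$-dimensional fibre \cite{KK}. We call $(M,g,w)$ homogeneous if $(M,g)$ is.

C.~He, P.~Petersen and W.~Wylie \cite{HPW} constructed homogeneous solutions of \eqref{qe} as one-dimensional extensions of algebraic Ricci solitons, and asked whether there are others. R.~Lafuente \cite[Theorem 1.1]{Laf} showed that there are not. The purpose of this article is to give a simpler proof of his result. By a \emph{character} of a homogeneous space $G/K$ we mean a smooth homomorphism $G\to\R$ that vanishes on $K$.

\begin{theorem}\label{main}
Let $(M,g,w)$ be a homogeneous $(\lambda,n+m)$-Einstein manifold. If $w$ is constant, assume that $M=G/K$ has a nonzero character for some connected transitive group of isometries $G$. Then $(M,g)$ is a one-dimensional extension of an algebraic homogeneous Ricci soliton.
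\end{theorem}

The assumption for constant $w$, that is, for the Einstein equation, loses nothing, since every one-dimensional extension has a nonzero character. It cannot be dropped, as the round sphere shows. It is implicit in \cite{Laf}, where this case is quoted from \cite[Proposition 6.1]{LL}, a result on non-unimodular groups; for these, $\log\det\Ad$ is a nonzero character. In fact the assumption excludes only compact manifolds (Remark \ref{einstein}). The extra condition imposed in \cite{Laf} when $m=1$ is not needed, as was already noted in \cite{BFGM}.

The proof in \cite{Laf} is the only one we know of, and the later treatments \cite{PW, BFGM} refer to it for the main step. It starts from the structure theorem \cite[Theorem 5.1]{HPW}. It then uses J.~Lauret's stratification of the space of Lie brackets \cite{Lau1}, adapts much of the structure theory of homogeneous solitons in \cite{LL}, and ends with a lemma of M.~Jablonski \cite{Jab}. We use none of these results. Our inputs are the formula for the Ricci curvature of a homogeneous space and textbook Lie theory.

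There are two main simplifications. First, we take the filtration of a nilpotent Lie algebra whose weights are closest to $1$, and derive directly from this minimization the properties that were previously drawn from the stratification (Lemma \ref{filtration}). Second, we compute on $M$ instead of on the hypersurface that is to be the soliton. One completed square then splits the Lie algebra of $G$ (Lemma \ref{split}), and the Ricci equation in the direction of the character yields the soliton derivation (Lemma \ref{normal}).

Several ideas are borrowed. The optimal filtration and the convexity argument for its uniqueness are an instance of G.~Kempf's optimal destabilizing flags \cite{Kem}. The resulting operator plays the role of Lauret's $I+\beta/\|\beta\|^2$, so what is new in Lemma \ref{filtration} is its direct proof. Testing the Ricci curvature against such an operator is the method of \cite{Lau1, LL, Laf}. The commutator identity which shows that a transpose is a derivation is standard, see \cite{Heb, Lau2}. Lemma \ref{reduction} is essentially in \cite{HPW, PW}; we include a short proof, based on Killing fields used in \cite{HPW2}.

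Section \ref{pre} contains the curvature identities, the filtration and the definitions. Theorem \ref{main} is proved in Section \ref{pf}.

\section{Preliminaries}\label{pre}

\subsection{Ricci curvature and characters}\label{ricci}

Let a connected Lie group $G$ act transitively, effectively and isometrically on $(M,g)$, with isotropy group $K$ at $p$. The Killing form $B$ of $\fg$ is negative definite on $\fk$. Let $\fp\simeq T_pM$ be the $B$-orthogonal complement of $\fk$. We extend the inner product of $\fp$ to an $\Ad(K)$-invariant one on $\fg$, using $-B$ on $\fk$ and declaring $\fk\perp\fp$. Endomorphisms of $\fp$ are extended by zero on $\fk$, and $S(A)=\frac12(A+A^t)$.

Put $\fn=[\fg,\mathfrak r]$, where $\mathfrak r$ is the radical of $\fg$. This is a nilpotent ideal, so $B(\fn,\fg)=0$ and $\fn\subset\fp$. The quotient $\fg/\fn$ is reductive, so $\tr\ad X=\tr(\ad X|_\fn)$ for all $X\in\fg$.

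The vector $Y$ \emph{dual} to a character $\chi$ is defined by $\la Y,\cdot\,\ra=d\chi$. It lies in $\fp$, is fixed by $\Ad(K)$, and is orthogonal to $[\fg,\fg]$, hence to $\fn$. In particular $\ad Y$ vanishes on $\fk$ and preserves $\fp$. An example is the mean curvature vector $H$, which is dual to $\log\det\Ad$.

By \cite[7.38]{Bes}, the Ricci operator at $p$ is $\Ric=R-S(\ad H)$, where $R$ is the symmetric endomorphism of $\fp$ given by
\begin{equation}\label{R}
\la RX,X\ra=-\tfrac12\sum_i|[X,X_i]_\fp|^2+\tfrac14\sum_{i,j}\la[X_i,X_j],X\ra^2-\tfrac12B(X,X)
\end{equation}
for an orthonormal basis $(X_i)$ of $\fp$.

For skew-symmetric products $\nu,\nu'$ on a Euclidean space with orthonormal basis $(e_i)$, and an endomorphism $Q$, write
\[
\pi(Q)\nu=Q\nu(\cdot,\cdot)-\nu(Q\cdot,\cdot)-\nu(\cdot,Q\cdot),\qquad
\la\nu,\nu'\ra=\sum_{i,j}\la\nu(e_i,e_j),\nu'(e_i,e_j)\ra .
\]
Then $\pi$ is a Lie algebra representation, $\pi(Q)^t=\pi(Q^t)$, and $\pi(Q)\nu=0$ exactly when $Q$ is a derivation of $\nu$. Let $\mu$ be the bracket of $\fg$ and $\mu_\fp$ its component $\fp\times\fp\to\fp$. Formula \eqref{R} is equivalent to
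\begin{equation}\label{RQ}
\tr RQ=\tfrac14\la\pi(Q)\mu_\fp,\mu_\fp\ra-\tfrac12\sum_iB(QX_i,X_i),\qquad Q\in\End(\fp).
\end{equation}

\begin{lemma}\label{identities}
Let $Y$ be dual to a character. Let $Q\in\End(\fg)$ be symmetric, with image in $\fn$, and commute with $\ad\fk$. Then:
\begin{itemize}
\item[(a)] $\tr (R\ad Y)=0$;
\item[(b)] $\la RY,X\ra=-\tr (S(\ad Y)\ad X)$ for all $X\in\fg$;
\item[(c)] $\tr RQ=\frac14\la\pi(Q)\mu,\mu\ra$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\ad Y|_\fp$ is a derivation of $\mu_\fp$ and is skew-symmetric for $B$. Apply \eqref{RQ}.

(b) Both sides vanish for $X\in\fk$. For $X\in\fp$, polarize \eqref{R}. The middle term vanishes since $Y\perp[\fg,\fg]$, and the other two are $-\frac12\tr((\ad Y)^t\ad X)$ and $-\frac12\tr(\ad Y\ad X)$.

(c) The last term of \eqref{RQ} vanishes. The product $\pi(Q)\mu$ takes values in $\fn\subset\fp$, is zero if one argument lies in $\fk$, and agrees with $\pi(Q)\mu_\fp$ on $\fp\times\fp$.
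\end{proof}

\subsection{The optimal filtration of a nilpotent Lie algebra}

\begin{lemma}\label{filtration}
Let $\fn$ be a nilpotent Lie algebra with an inner product. There is a symmetric positive definite $E\in\End(\fn)$ with the following properties, where $\fn_s$ is the sum of the eigenspaces of $E$ with eigenvalue at least $s$:
\begin{itemize}
\item[(i)] $[\fn_s,\fn_t]\subset\fn_{s+t}$ for all $s,t\in\R$;
\item[(ii)] every $D\in\Der(\fn)$ preserves every $\fn_s$;
\item[(iii)] $\tr E^2=\tr E$, and $\tr ED=\tr D$ for all $D\in\Der(\fn)$.
\end{itemize}
\end{lemma}

\begin{proof}
A basis $e_1,\dots,e_d$ of $\fn$ and weights $a\in\R^d$ define a filtration $\fn_s=\operatorname{span}\{e_i:a_i\ge s\}$. In terms of the structure constants $c_{ij}^k$, it satisfies (i) if and only if
\begin{equation}\label{adm}
a_k\ge a_i+a_j\quad\text{whenever}\quad c_{ij}^k\ne0 .
\end{equation}
We then call $a$ \emph{admissible}. The number $\Phi=\sum_i(a_i-1)^2$ depends only on the filtration, and we minimize it subject to (i). By Gram--Schmidt it is enough to consider orthonormal bases. Orthonormal bases with admissible weights form a nonempty closed subset of $\mathrm O(d)\times\R^d$, on which $\Phi$ is proper. So a minimizer exists. Define $Ee_i=a_ie_i$.

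\emph{Proof of} (ii). Any two flags in a vector space have a common adapted basis, so any two filtrations can be defined using the same basis. For a fixed basis the admissible weights form a convex set, and $\Phi$ is strictly convex. Hence the minimizing filtration is unique. It is therefore preserved by all automorphisms, and so by all derivations.

\emph{Proof of} (iii). The limit $\nu=\lim_{t\to\infty}e^{-tE}[e^{tE}\cdot,e^{tE}\cdot]$ is a nilpotent Lie bracket. In any eigenbasis of $E$, orthonormal or not, it is obtained by keeping only those $c_{ij}^k$ for which $a_k=a_i+a_j$. Suppose that $b\in\R^d$ is admissible for $\nu$ in such a basis. The remaining inequalities in \eqref{adm} are strict, so $a+tb$ is admissible for the original bracket for small $t>0$. By minimality,
\begin{equation}\label{var}
\sum_i(a_i-1)\,b_i\ge0 .
\end{equation}
Taking $b=\pm a$ gives $\tr E^2=\tr E$. If $D\in\Der(\fn)$, then $\bar D=\lim_{t\to\infty}e^{-tE}De^{tE}$ exists by (ii), commutes with $E$, and is a derivation of $\nu$. Grouping its generalized eigenspaces by the real part of the eigenvalue gives an $E$-invariant grading of $(\fn,\nu)$. Choose an eigenbasis of $E$ consisting of homogeneous vectors, of degrees $b_i$. Both $b$ and $-b$ are admissible for $\nu$, so
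\[
\tr(E-I)D=\tr(E-I)\bar D=\sum_i(a_i-1)\,b_i=0 .
\]

\emph{Positivity.} By (ii) each $\fn_s$ is an ideal, so $c_{ij}^k\neq0$ also implies $a_k\ge\max(a_i,a_j)$. Hence the weights $\max(a_i,0)$ are admissible, and minimality gives $E\ge0$.

Suppose that $\ker E\ne0$. This is a nilpotent subalgebra of $(\fn,\nu)$; let $x\neq0$ lie in its centre. Then $J=\nu(x,\cdot)$ is nilpotent, commutes with $E$ and vanishes on $\ker E$. Choose a Jordan basis for $J$ in each eigenspace of $E$, with $e_1=x$. Define weights $h_i$ by assigning $-l,-l+2,\dots,l$ to each Jordan string $v,Jv,\dots,J^lv$. Then $h_1=0$, and $\sum_i(a_i-1)h_i=0$ because $a_i$ is constant along each string.

The maps $\operatorname{diag}(h_i)$ and $J$ are the Cartan and raising operators of a representation of $\mathfrak{sl}_2(\R)$ on the vector space $\fn$. By the Jacobi identity $\pi(J)\nu=0$, so $\nu$ is a sum of highest weight vectors in $\Lambda^2\fn^*\otimes\fn$. Highest weights are nonnegative, which says that $h$ is admissible for $\nu$. Since $\nu(e_1,\cdot)=J$ raises weights by $2$, the vector $b=h+(2,0,\dots,0)$ is still admissible for $\nu$. But $\sum_i(a_i-1)b_i=-2$, contradicting \eqref{var}.
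\end{proof}

\subsection{One-dimensional extensions and algebraic solitons}

A Riemannian homogeneous space $G/K$ is a \emph{one-dimensional extension} of $G_0/K$ if $G=\R\ltimes G_0$ with $K\subset G_0$, the factor $\R$ is generated by a unit vector $\xi$ normal to $G_0/K$ at the base point, and $G_0/K$ carries the induced metric. The derivation $\ad\xi|_{\fg_0}$ is required to preserve $\fk$.

A homogeneous Ricci soliton $G_0/K$, with reductive decomposition $\fg_0=\fk\oplus\fp_0$, is \emph{algebraic} if its Ricci operator is the sum of a multiple of the identity and the map induced on $\fp_0$ by a derivation of $\fg_0$ preserving $\fk$.

\section{Proof of Theorem \ref{main}}\label{pf}

We first turn \eqref{qe} into an algebraic equation. We write $Y\otimes Y$ for the map $\la Y,\cdot\,\ra Y$.

\begin{lemma}\label{reduction}
Under the hypotheses of Theorem \ref{main}, there are a presentation $M=G/K$ as in Section \ref{ricci}, a vector $Y\ne0$ dual to a character $\chi$, and $\kappa\ge0$ such that
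\begin{equation}\label{alg}
\Ric=\lambda I_\fp+\kappa\,\big(S(\ad Y)+Y\otimes Y\big).
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is constant, take $\kappa=0$. Otherwise $q=(\Ric-\lambda g)/m$ is nonzero, since a positive function with zero Hessian on a complete manifold is constant. Let $L$ be the identity component of the isometry group. It acts on the space $W$ of solutions of $\Hess u=uq$. We look for a positive solution whose ray is fixed by a transitive subgroup.

Along geodesics the equation is a linear ODE, so a solution is determined by its value and gradient at one point. In particular, a nonnegative solution with a zero vanishes identically. Hence the nonempty closed convex set $P=\{u\in W:u\ge0,\ u(p)=1\}$ contains no half-line, and is compact. Its extreme points correspond to the extreme rays of the cone of nonnegative solutions, so $L$ acts on them.

The map $u\mapsto\nabla u(p)$ is equivariant for the isotropy group $L_p$, and embeds $P$ in a translate of $V=\{\nabla v(p):v\in W,\ v(p)=0\}$. If $v_1,v_2\in W$ vanish at $p$, then $v_1\nabla v_2-v_2\nabla v_1$ vanishes at $p$ and has the skew-symmetric covariant derivative $dv_1\otimes\nabla v_2-dv_2\otimes\nabla v_1$. These Killing fields show that the image of $L_p$ in $\mathrm O(T_pM)$ contains $\mathrm{SO}(V)$, acting trivially on $V^\perp$. So $P$ is a point, a segment, or a round ball on whose boundary $L_p$ is transitive. As $L$ is connected, in each case an extreme point $u$ has the same orbit under $L$ as under $L_p$. Therefore the stabilizer of the ray of $u$ is transitive on $M$, and so is its identity component $G$.

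The function $f=-\log u$ satisfies $f(ax)=f(x)+\chi(a)$ for $a\in G$, where $\chi$ is a character. It is nonzero because $q\ne0$, and its dual vector is $Y=\nabla f(p)$. For $X\in\fp$ with Killing field $X^*$, the function $X^*f$ is constant. So at $p$,
\[
\Hess f(X,X)=-\la\nabla_{X^*}X^*,Y^*\ra=-\la[X^*,Y^*],X^*\ra=-\la[Y,X],X\ra .
\]
Since $q=-\Hess f+df\otimes df$, we get \eqref{alg} with $\kappa=m$.
\end{proof}

The vector $Z=H+\kappa Y$ is also dual to a character. With $F=S(\ad Z)$, equation \eqref{alg} becomes
\begin{equation}\label{eq}
R=\lambda I_\fp+F+\kappa\,Y\otimes Y .
\end{equation}
Let $E$ be the operator of Lemma \ref{filtration} for $\fn=[\fg,\mathfrak r]$. Extend it by zero on the orthogonal complement $\fu$ of $\fn$ in $\fg$. Note that $\fu=\ker E$ contains $\fk$ and $Y$.

\begin{lemma}\label{split}
The map $E$ is a derivation of $\fg$, and $F=-\lambda E$.
\end{lemma}

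\begin{proof}
Take an orthonormal eigenbasis of $E$ on $\fg$, with eigenvalues $a_i\ge0$ and structure constants $c_{ij}^k$. By Lemma \ref{filtration}(ii), each $\fn_s$ is an ideal of $\fg$. Together with (i), this shows that \eqref{adm} holds on all of $\fg$. The skew-symmetric maps in $\ad\fk$ preserve each $\fn_s$, so they commute with $E$. Lemma \ref{identities}(c) gives
\begin{equation}\label{ineq}
\tr RE=\tfrac14\sum_{i,j,k}(a_k-a_i-a_j)(c_{ij}^k)^2\ge0,
\end{equation}
with equality only if $E\in\Der(\fg)$.

We have $\la FY,Y\ra=\la[Z,Y],Y\ra=0$. So \eqref{eq} and Lemma \ref{identities}(b) give $\lambda|Y|^2+\kappa|Y|^4=-\tr S(\ad Y)^2$, whence $\lambda\le0$. Likewise, Lemma \ref{identities}(a) for $Z$ gives $\tr F^2=-\lambda\tr F$. By Lemma \ref{filtration}(iii), $\tr E^2=\tr E$ and $\tr EF=\tr(\ad Z|_\fn)=\tr F$. It follows that $\tr RE=\tr(F+\lambda E)$ and
\[
\tr(F+\lambda E)^2=-\lambda\tr F+2\lambda\tr F+\lambda^2\tr E=\lambda\tr RE\le0 .
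\]
Thus $F+\lambda E=0$, and equality holds in \eqref{ineq}.
\end{proof}

Consequently $\fu=\ker E$ is a subalgebra. It is isomorphic to $\fg/\fn$, hence reductive. Equation \eqref{eq} now reads
\begin{equation}\label{final}
R=\lambda(I_\fp-E)+\kappa\,Y\otimes Y .
\end{equation}
We will use that a derivation $T$ vanishing on $\fu$ commutes with $\ad\fu$, since $[T,\ad X]=\ad(TX)$.

\begin{lemma}\label{normal}
The map $S(\ad Y)$ is a derivation of $\fg$ that vanishes on $\fu$. In particular, $\ad Y$ is normal.
\end{lemma}

\begin{proof}
Write $Y=Y_0+Y_1$, with $Y_0$ in the centre of $\fu$ and $Y_1\in[\fu,\fu]$. The derivation $C=\ad Y_0$ vanishes on $\fu$, preserves $\fn$, and commutes with $E$ and with $\ad\fk$. By \eqref{final} it commutes with $R$. Lemma \ref{identities}(c) applies to $Q=[C,C^t]$, and since $\pi(C)\mu=0$ it gives
\[
0=4\tr R[C,C^t]=\la[\pi(C),\pi(C)^t]\mu,\mu\ra=|\pi(C^t)\mu|^2 .
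\]
So $S(C)$ is a derivation vanishing on $\fu$. It commutes with $\ad\fu$, and $\ad Y_1$ is a sum of commutators of elements of $\ad\fu$. Hence $\tr(S(C)\ad Y_1)=0$. On the other hand, $RY$ is a multiple of $Y$ by \eqref{final}, and $Y\perp[\fg,\fg]$. So Lemma \ref{identities}(b) gives
\[
\tr(S(\ad Y)\ad Y_1)=-\la RY,Y_1\ra=0 .
\]
Subtracting, we get $\tr S(\ad Y_1)^2=0$. Therefore $S(\ad Y)=S(C)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $G_0=\ker\chi$, $\xi=Y/|Y|$, $D=\ad\xi$ and $\fp_0=\fp\cap\xi^\perp$. The character $\chi$ maps $\exp(\R\xi)$ isomorphically onto $\R$, so $G=\R\ltimes G_0$. Thus $M$ is a one-dimensional extension of $M_0=G_0/K$.

We compare the Ricci formulas of $M$ and $M_0$ at $X\in\fp_0$. The Killing form of the ideal $\fg_0$ is the restriction of $B$, and the mean curvature vector of $G_0/K$ is $H-(\tr D)\xi$. The terms of \eqref{R} that involve the basis vector $\xi$ add up to $\frac12(|D^tX|^2-|DX|^2)$, which is zero because $D$ is normal. Using \eqref{alg}, we obtain on $\fp_0$
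\[
\Ric_{M_0}=\Ric+(\tr D)\,S(D)=\lambda I+(\kappa|Y|+\tr D)\,S(D).
\]
By Lemma \ref{normal}, $S(D)$ is a derivation with image in $\fn\subset\fg_0$. It therefore restricts to a derivation of $\fg_0$ vanishing on $\fk$.

Finally, conjugation by $\exp(t\xi)$ fixes $K$ pointwise, so it induces a flow on $M_0$. This flow pulls the metric back to the invariant metrics $\la e^{tD}\cdot,e^{tD}\cdot\ra$. Hence $2S(D)$ is the Lie derivative of the metric along a globally defined vector field. So $M_0$ is a Ricci soliton, and it is algebraic.
\end{proof}

\begin{remark}\label{einstein}
A compact manifold is never a one-dimensional extension. Every noncompact homogeneous Einstein manifold, however, satisfies the assumption in Theorem \ref{main}. It is either flat \cite[7.61]{Bes}, and so of the form $\R^k\times T^{n-k}$ with $k\ge1$, or it is isometric to a simply connected solvable Lie group with a left-invariant metric, by the solution of the Alekseevskii conjecture \cite{BL1, BL2}. In both cases there is a nonzero character. These results only identify the Einstein manifolds to which the theorem applies, and are not used in its proof.
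\end{remark}

\begin{remark}
For a simply connected solvable group $G$ with a left-invariant Einstein metric, Lemma \ref{split} with $\kappa=0$ shows that $[\fg,\fg]^\perp$ is a subalgebra, hence abelian. So the argument also reproves Lauret's theorem that Einstein solvmanifolds are standard \cite{Lau1}.
\end{remark}

\end{document}
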